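\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\def\d{{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\B}{\mathsf B}
\newcommand{\fw}{\mathfrak w}
\newcommand{\one}{\mathbf 1}
\newcommand{\dw}{\frac{d}{dw}\Big|_{w=0}}
\newcommand{\lift}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
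\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The Pixton class and an arbitrary CohFT]{Witten's conjecture for the Pixton class with an arbitrary cohomological field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buryak and Rossi conjectured, and later proved, that the intersection numbers of the Pixton class with psi classes give a solution of the noncommutative KdV hierarchy. We extend this result to the product of the Pixton class with any cohomological field theory, semisimple or not. The generating series solves an explicit system of Lax equations with values in a Weyl algebra. This system depends only on the metric of the theory and, together with the dilaton equation, recovers the series from the integrals without psi classes. For the trivial theory, it implies the noncommutative KdV hierarchy. We also show that linear differential equations for the partition function of the theory have noncommutative counterparts for the new series. This gives Virasoro constraints for the Pixton class and for its product with any semisimple theory, and these constraints determine all the intersection numbers.
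\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

By the Witten--Kontsevich theorem \cite{Wit91,Kon92}, the generating series of the integrals of psi classes over the moduli spaces $\oM_{g,n}$ has two descriptions. Its second derivative solves the KdV hierarchy, and its exponential satisfies the Virasoro constraints \cite{DVV91}. Buryak and Rossi \cite{BR22} conjectured that the first description survives the insertion of the Pixton class $\sum_{j=0}^g2^{-j}\mu^{2j}P^j_g(A)$, whose top degree part is the double ramification cycle $\DR_g(A)$. Namely, a series $u^{\mathrm P}$ built from the resulting integrals should solve the noncommutative KdV (ncKdV) hierarchy
\begin{gather}\label{eq:ncKdV}
\frac{\d u}{\d t_1}=\d_x\left(\frac{u*u}{2}+\frac{\eps^2}{12}u_{xx}\right),\quad\ldots,\qquad f*g:=f\exp\left(\frac{i\eps\mu}{2}(\overleftarrow{\d_x}\overrightarrow{\d_y}-\overleftarrow{\d_y}\overrightarrow{\d_x})\right)g.
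\end{gather}
The main theorem of \cite{BR22} deduces this from the DR/DZ equivalence conjecture, and an unconditional proof was given in \cite{BR23}.\\

In this paper, we multiply the Pixton class by an arbitrary cohomological field theory (CohFT) $c_{g,n}$ with metric $\eta$, and we extend both descriptions. Our object is the \emph{Pixton potential}
\begin{gather}\label{eq:F}
F:=\sum_{2g-2+n>0}\sum_{j=0}^g\frac{\eps^{2g}\mu^{2j}}{n!}\sum_{\substack{A\in\mbZ^n\\\sum a_i=0}}\sum_{\substack{\alpha_1,\ldots,\alpha_n\\d_1,\ldots,d_n}}\left(\int_{\oM_{g,n}}2^{-j}P^j_g(A)\,c_{g,n}(\otimes_i e_{\alpha_i})\prod_{i=1}^n\psi_i^{d_i}\right)\prod_{i=1}^n t^{\alpha_i,a_i}_{d_i}.
\end{gather}
For $I=(\alpha,d)$, write $I+1:=(\alpha,d+1)$ and $\d_{I,a}:=\d/\d t^{\alpha,a}_d$. The role of the Moyal product is taken over by the normally ordered product of a Weyl algebra,
\begin{gather}\label{eq:star}
f\star g:=f\exp\left(\eps^2\mu^2\sum_{k>0}\sum_{\alpha,\beta}k\,\eta^{\alpha\beta}\overleftarrow{\frac{\d}{\d t^{\alpha,-k}_0}}\,\overrightarrow{\frac{\d}{\d t^{\beta,k}_0}}\right)g.
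\end{gather}
Our main result, Theorem~\ref{thm:Lax}, says that for every CohFT
\begin{gather}\label{eq:Lax}
\mu^2\left(a\,\d_{I+1,a}\d_{J,b}F-b\,\d_{I,a}\d_{J+1,b}F\right)-\dw\d_{I,a+w}\d_{J,b-w}F=\eps^{-2}\left[\d_{I,a}F,\d_{J,b}F\right]_\star.
\end{gather}
These are Lax equations with a spectral parameter. With the dilaton equation, they determine $F$ from its terms without psi classes. Theorem~\ref{thm:KdV} shows that this contains the result of Buryak and Rossi. For the trivial CohFT, $F$ lies in a Lie subalgebra of the Weyl algebra that maps to the Moyal algebra, and there \eqref{eq:Lax} yields the ncKdV hierarchy. No other Pixton potential of rank one lies in that subalgebra.\\

Theorem~\ref{thm:Vir} extends the second description. It turns a linear differential equation for the partition function of the CohFT into an equation for $F$. Products are replaced by $\star$-products, and the divergent sum over the weight at a nonseparating node is replaced by an expression in Bernoulli numbers. In particular, we obtain Virasoro constraints for the Pixton class. To our knowledge, they are new already for the trivial CohFT.\\

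Let us compare this with earlier work. The DR/DZ equivalence is now proved for all partial CohFTs \cite{BLS24a,BSS25}. It describes a potential by a hierarchy whose coefficients are themselves intersection numbers, which have to be computed in each case, as was done for the Pixton class in \cite{BR21}. The system \eqref{eq:Lax} is of a different kind. It is explicit and the same for all theories, but it is not evolutionary in $x$, and we do not claim a closed form of the Dubrovin--Zhang equations for a general CohFT. The part of \eqref{eq:Lax} involving only the double ramification cycle follows from the splitting formula of Buryak, Shadrin, Spitz, and Zvonkine \cite{BSSZ15} (see also \cite[Proposition~3.1]{CSS21}). The new feature is the derivative in $w$, which links consecutive degrees of the Pixton class and produces the term $u_{xx}$ in \eqref{eq:ncKdV}. The product $\star$ comes from symplectic field theory \cite{EGH00} and the quantum DR hierarchy \cite{BR16}.\\

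The obstacle to Virasoro constraints is that the Pixton class does not satisfy the loop axiom. For the same issue in relative Gromov--Witten theory, see \cite{FWY19,You20}, and see \cite{GWY26} for Virasoro operators in that setting. The restriction of the logarithmic double ramification cycle to the nonseparating boundary is computed in \cite{Spe25}. Our proofs of Theorems~\ref{thm:Lax} and~\ref{thm:Vir} rest on one residue computation with Zagier's spanning tree formula \cite{Pix23}. That formula was applied to other properties of the double ramification cycle in \cite{Pix23,BLS24b}.

\section{The Pixton potential and the Lax equations}

In this section, we fix the notation, state the main theorem, and explain in which sense the equations \eqref{eq:Lax} are of Lax type.

\subsection{The Pixton class}

Let $A=(a_1,\ldots,a_n)\in\mbZ^n$ have sum zero. A \emph{weighting mod $r$} of a stable graph $\Gamma$ assigns a number $w(h)\in\{0,\ldots,r-1\}$ to each half-edge. It is required that, modulo $r$, the $i$-th leg has weight $a_i$ and the weights add up to zero at each edge and at each vertex. The part of cohomological degree $2j$ of
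\begin{gather}\label{eq:Pixton}
\sum_{\Gamma,w}\frac{r^{-h^1(\Gamma)}}{|\Aut\Gamma|}\,\xi_{\Gamma*}\left[\prod_{i=1}^n e^{a_i^2\psi_i}\prod_{\{h,h'\}\in E(\Gamma)}\frac{1-e^{-w(h)w(h')(\psi_h+\psi_{h'})}}{\psi_h+\psi_{h'}}\right]\in H^*(\oM_{g,n}),
\end{gather}
where $\xi_\Gamma$ is the gluing map, is a polynomial in $r$ for large $r$. Its constant term is $P^j_g(A)$, and $2^{-g}P^g_g(A)=\DR_g(A)$ \cite{JPPZ17}. We will use three known facts.
\begin{itemize}
\item[(P1)] $P^j_g(A)=0$ for $j>g$ \cite{CJ18}.
\item[(P2)] $P^j_g(A)$ is a polynomial in $A$ \cite{Pix23,Spe24}. This also follows from Lemma~\ref{lem:Zagier}.
\item[(P3)] $P^j_g(A,0)$ is the pull-back of $P^j_g(A)$ under the forgetful map \cite[Proposition~4.6]{BR22}.
\end{itemize}

\subsection{The Pixton potential}

Fix a CohFT $c_{g,n}\colon V^{\otimes n}\to H^{\mathrm{even}}(\oM_{g,n})$ in the sense of \cite[Section~4.1]{BR22}. Thus both gluing axioms hold, and inserting the unit amounts to a forgetful pull-back. Choose a basis $e_1,\ldots,e_N$ of $V$ in which $e_1$ is the unit. The letters $I,J$ denote pairs $(\alpha,d)$, and we write $t^I:=t^\alpha_d$, $t^{I,a}:=t^{\alpha,a}_d$, and $I+l:=(\alpha,d+l)$.\\

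Define $F$ by \eqref{eq:F}. Putting $\mu=0$, $t^{I,0}=t^I$, and $t^{I,a}=0$ for $a\ne0$, we get the usual potential $\cF(t^*,\eps)$ of the CohFT. Its partition function is $\cZ:=\exp(\eps^{-2}\cF)$. By (P3), we have the string and the dilaton equations
\begin{align}
\frac{\d F}{\d t^{1,0}_0}&=\sum t^{I+1,a}\d_{I,a}F+\frac12\sum\eta_{\alpha\beta}t^{\alpha,a}_0t^{\beta,-a}_0+\mathrm{const},\label{eq:string}\\
\frac{\d F}{\d t^{1,0}_1}&=(\cE-2)F+\frac{N\eps^2}{24},\qquad \cE:=\sum t^{I,a}\d_{I,a}+\eps\frac{\d}{\d\eps}.\label{eq:dilaton}
\end{align}
We say that a series is \emph{of Pixton type} if it has the form \eqref{eq:F} with the integrals replaced by arbitrary polynomials in $A$, symmetric under permutations of the triples $(\alpha_i,d_i,a_i)$. Its coefficients with $n\ge2$ and $d_1=\cdots=d_n=0$ will be called its \emph{initial data}.

\subsection{The Lax equations}

Assign to $t^{I,a}$ the \emph{weight} $a$. If $f$ and $g$ are homogeneous with respect to the weight, then each coefficient of $f\star g$ is a finite sum. Indeed, differentiating $f$ by $t^{*,-k_1}_0,\ldots,t^{*,-k_m}_0$ raises its weight by $\sum k_i$, and a monomial has finitely many divisors. Note also that, for a series of Pixton type, each coefficient of $\d_{I,a+w}\d_{J,b-w}F$ is a polynomial in $w\in\mbZ$. The derivative in \eqref{eq:Lax} is the derivative of this polynomial.

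\begin{theorem}\label{thm:Lax}
Let $F$ be the Pixton potential of an arbitrary CohFT.
\begin{enumerate}
\item The series $F$ satisfies \eqref{eq:Lax} for all $I,J$ and all $a,b\in\mbZ$.
\item It is the only series of Pixton type with the same initial data that satisfies \eqref{eq:Lax} and \eqref{eq:dilaton}.
\end{enumerate}
\end{theorem}

To see the Lax form, we absorb the leg factors of \eqref{eq:Pixton} into new variables. For $I=(\alpha,d)$, put
\begin{gather}\label{eq:s}
s^{I,a}:=\sum_{l=0}^d\frac{(\mu^2a^2/2)^l}{l!}t^{I-l,a},\qquad\text{so that}\qquad\d_{I,a}=\sum_{l\ge0}\frac{(\mu^2a^2/2)^l}{l!}\frac{\d}{\d s^{I+l,a}},
\end{gather}
and let $p_{I,a}:=\d F/\d s^{I,a}$. Differentiating the coefficients of the last sum in $a$ gives $\mu^2a\,\d_{I+1,a}$. Hence the system \eqref{eq:Lax} is equivalent to
\begin{gather}\label{eq:Lax-s}
\eps^2\dw\frac{\d p_{J,b-w}}{\d s^{I,a+w}}=-[p_{I,a},p_{J,b}]_\star.
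\end{gather}
In terms of $L_I(y):=\sum_a p_{I,a}e^{-iay}$ and $\nabla_I(y):=\sum_a e^{-iay}\d/\d s^{I,a}$, this reads
$$
\eps^2(y_1-y_2)\,\nabla_I(y_1)L_J(y_2)=i\,[L_I(y_1),L_J(y_2)]_\star.
$$
The left-hand side makes sense because the coefficients of $\nabla_I(y_1)L_J(y_2)$ are distributions supported on the diagonal. This is the generating form of Lax equations with the spectral parameter $y_2$, familiar from the AKNS hierarchy \cite{FNR83}, with the Weyl algebra in place of $\mathfrak{sl}_2$.\\

If we keep only the terms with $j=g$ and set $\mu=1$, the derivative in $w$ disappears from \eqref{eq:Lax}. The equations then say that the operators $a\,\d_{I+1,a}-\lambda\,\d_{I,a}-\eps^{-2}(\d_{I,a}F)\star$ commute for every $\lambda$. This is the shape of the anti-self-dual Yang--Mills hierarchy \cite{MW96}.

\begin{remark}\label{rem:Hodge}
The initial data can be very small. For the Hodge CohFT $c_{g,n}=\sum_k z^k\lambda_k$, the integrand without psi classes has complex degree at most $2g$, which forces $g+n\le3$. Since $\int_{\oM_{1,2}}\lambda_1\DR_1(a,-a)=a^2/24$, the initial data are given by
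\begin{gather}\label{eq:Hodge}
\frac16\sum_{a+b+c=0}t^a_0t^b_0t^c_0+\frac{z\eps^2\mu^2}{48}\sum_a a^2t^a_0t^{-a}_0.
\end{gather}
Theorem~\ref{thm:Lax} recovers all the integrals $\int\lambda_kP^j_g(A)\prod\psi_i^{d_i}$ from this expression.
\end{remark}

\section{Noncommutative Virasoro constraints}

Here we explain how to convert a linear differential equation for $\cZ$ into an equation for $F$, and we apply this to the Virasoro operators. We work in the variables \eqref{eq:s}.\\

A \emph{field} is a family $G=(G_b)_{b\in\mbZ}$ of series in $s^{*,*},\eps,\mu$ with the following two properties. The series $G_b$ has weight $-b$. For $b=-\sum a_i$, each coefficient in $\eps,\mu$ of $\frac{\d^nG_b}{\d s^{I_1,a_1}\cdots\d s^{I_n,a_n}}\big|_{s=0}$ is a polynomial in $a_1,\ldots,a_n$. The simplest field is $\one:=(\delta_{b,0})_{b\in\mbZ}$.\\

For $I=(\alpha,d)$ and $J=(\beta,d')$, let $K^{IJ}(w)$ be $\eta^{\alpha\beta}$ times the coefficient of $z_1^dz_2^{d'}$ in the series $\big(1-e^{\mu^2w^2(z_1+z_2)/2}\big)/(z_1+z_2)$, and define a field $q^I$:
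$$
K^{IJ}(w)=-\eta^{\alpha\beta}\frac{(\mu^2w^2/2)^{d+d'+1}}{(d+d'+1)\,d!\,d'!},\qquad q^I_w:=s^{I,-w}+\sum_JK^{IJ}(w)\,p_{J,w}.
$$
Denote by $\B_w$ the linear functional that sends $w^n$ to the $n$-th Bernoulli number, so that $\B_w[e^{wz}]=z/(e^z-1)$. For a field $G$, set
\begin{align}
(\hat p_IG)_b&:=\sum_{w<0}p_{I,w}\star G_{b-w}+\sum_{w\ge0}G_{b-w}\star p_{I,w}+\eps^2\B_w\left[\frac{\d G_{b-w}}{\d s^{I,w}}\right],\label{eq:phat}\\
(\hat q^IG)_b&:=\sum_{w<0}q^I_w\star G_{b-w}+\sum_{w\ge0}G_{b-w}\star q^I_w+\eps^2\B_w\left[\sum_JK^{IJ}(w)\frac{\d G_{b-w}}{\d s^{J,w}}\right].\label{eq:qhat}
\end{align}
The order of the factors makes each coefficient a finite sum, because a given monomial now bounds $|w|+\sum k_i$. Note that $\hat p_I\one=p_I$ and $\hat q^I\one=q^I$.\\

By a \emph{differential operator} $\cL$ we mean a possibly infinite linear combination of the monomials
\begin{gather}\label{eq:monomial}
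\eps^{2k}\,t^{I_1}\cdots t^{I_l}\left(\eps^2\frac{\d}{\d t^{J_1}}\right)\cdots\left(\eps^2\frac{\d}{\d t^{J_m}}\right)
\end{gather}
in which $k,l,m$ are bounded. We obtain $\widehat\cL$ from $\cL$ by replacing $t^I$ with $\hat q^I$ and $\eps^2\d/\d t^J$ with $\hat p_J$.

\begin{theorem}\label{thm:Vir}
For any CohFT and any differential operator $\cL$, the expression $\widehat\cL\one$ is a well-defined field. We have $\cL\cZ=0$ if and only if $\widehat\cL\one=0$.
\end{theorem}

\begin{corollary}\label{cor:Vir}
For the trivial CohFT and every $m\ge-1$, we have the equality of fields
\begin{align}
(2m+3)!!\,p_{m+1}={}&\sum_{d\ge\max(0,-m)}\frac{(2d+2m+1)!!}{(2d-1)!!}\,\hat q^dp_{d+m}+\frac{\delta_{m,-1}}{2}\,\hat q^0q^0+\frac{\delta_{m,0}}{8}\eps^2\one\label{eq:Vir}\\
&+\frac12\sum_{d+d'=m-1}(2d+1)!!\,(2d'+1)!!\,\hat p_dp_{d'}.\notag
\end{align}
These constraints compute all the integrals $\int_{\oM_{g,n}}P^j_g(A)\prod\psi_i^{d_i}$, $n\ge1$, by induction on $2g-2+n$. The Pixton potential of every semisimple CohFT is computed by a recursion of the same kind.
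\end{corollary}
\begin{proof}
Formula \eqref{eq:Vir} is Theorem~\ref{thm:Vir} applied to the Virasoro operators of \cite{DVV91}. Up to constant factors, these operators have the form $\eps^2\d/\d t^I-\mathcal R_I$, where $\mathcal R_I$ is a combination of monomials \eqref{eq:monomial} with $2k+l+m=2$. The partition function of a semisimple CohFT is also annihilated by one operator of this form for each $I$. This is the local Virasoro, or topological recursion, form of the Givental--Teleman theorem \cite{Tel12,DOSS14,ABCO24}. In all these cases, we get $p_I=\widehat{\mathcal R}_I\one$.

Give degree $1$ to $\eps$ and to each $s^{I,a}$. The part of $p_I$ of degree $r$ consists of integrals with $2g-2+n=r-1$, and neither $p_I$ nor $q^I$ has terms of degree $0$. The product $\star$ respects the degree, and the last terms in \eqref{eq:phat} and \eqref{eq:qhat} raise it by one. So the degree $r$ part of $\widehat{\mathcal R}_I\one$ involves only the parts of the fields $p_J$ of degree less than $r$. The terms of $F$ with $n=0$ are then given by \eqref{eq:dilaton}.
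\end{proof}

\section{Cutting Pixton's graph sum}

This section contains the proofs of Theorems~\ref{thm:Lax} and~\ref{thm:Vir}. We first establish two identities for a single graph and then sum them over all graphs.

\subsection{Zagier's formula}

Let $\Gamma$ be a connected graph with oriented edges. Loops and multiple edges are allowed. For $w\in\mathbb R^{E(\Gamma)}$, let $(\dv w)_v$ be the sum of $w_e$ over the edges leaving $v$ minus the sum over the edges entering $v$. Fix a vector of \emph{sources} $a\in\mbZ^{V(\Gamma)}$ with sum zero, and an even polynomial $f_e$ for each edge. Denote by $\langle\Gamma,a\rangle$ the constant term of the polynomial in $r$ that is given, for large $r$, by
\begin{gather}\label{eq:average}
r^{-h^1(\Gamma)}\sum_{w\in W_r}\prod_ef_e(w_e),\qquad W_r:=\left\{w\in\{0,\ldots,r-1\}^{E(\Gamma)}\,\middle|\,\dv w\equiv a\bmod r\right\}.
\end{gather}
We set $\langle\Gamma,a\rangle:=0$ if $\Gamma$ is disconnected or if the sum of the sources is not zero.\\

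For a spanning tree $T$, let $w_T(a)$ be the unique vector supported on $T$ with divergence $a$. For $e\notin T$, let $\gamma_{T,e}$ be the unique vector supported on $T\cup\{e\}$ with divergence $0$ and value $1$ at $e$. Introduce variables $x=(x_e)$ and put
$$
Z_\Gamma(a):=\sum_TZ_{\Gamma,T}(a),\qquad Z_{\Gamma,T}(a):=e^{x\cdot w_T(a)}\prod_{e\notin T}\frac{x_e}{e^{x\cdot\gamma_{T,e}}-1}.
$$
The next formula is due to Zagier (see \cite{Pix23} and \cite[Section~3]{BLS24b}). We include a proof to keep the paper self-contained.

\begin{lemma}\label{lem:Zagier}
The function $Z_\Gamma(a)$ is regular at $x=0$, its Taylor coefficients are polynomials in $a$, and $\langle\Gamma,a\rangle=\prod_ef_e(\d/\d x_e)\,Z_\Gamma(a)\big|_{x=0}$.
\end{lemma}
\begin{proof}
Choose a small generic $\rho\in\mathbb Q_{>0}^{E(\Gamma)}$. For an integer vector $a'$ with sum zero, consider the polyhedron $\{w\mid\dv w=a',\ w\ge-\rho\}$. It is simple, and its vertices are those of its points where $w_e=-\rho_e$ for all $e$ outside some spanning tree $T$. These equations give $w_e+\rho_e=w_T(a')_e+\rho_{T,e}$ for $e\in T$, where the numbers $\rho_{T,e}$ are small, nonzero, and independent of $a'$. So $T$ gives a vertex exactly when $w_T(a')_e\ge\theta_{T,e}$ for all $e\in T$, with certain $\theta_{T,e}\in\{0,1\}$. The lattice points of the tangent cone at this vertex form the set $w_T(a')+\sum_{e\notin T}\mbZ_{\ge0}\gamma_{T,e}$.

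Brion's theorem \cite{Bri88,Bar08} states that the lattice point generating function of a rational polyhedron without lines is the sum of those of the tangent cones at its vertices. Hence, for generic $x$ with negative entries,
$$
\sum_{w\ge0,\ \dv w=a'}e^{x\cdot w}=\sum_{T:\ w_T(a')\ge\theta_T}e^{x\cdot w_T(a')}\prod_{e\notin T}\frac1{1-e^{x\cdot\gamma_{T,e}}}.
$$
Sum this over $a'\equiv a\bmod r$ and multiply by $\prod_e(1-e^{rx_e})$. As $a'\mapsto w_T(a')$ is a lattice isomorphism onto $\mbZ^T$, we get
$$
r^{-h^1(\Gamma)}\sum_{w\in W_r}e^{x\cdot w}=\sum_T\prod_{e\in T}e^{x_e\widetilde w_{T,e}}\prod_{e\notin T}\frac{(e^{rx_e}-1)/r}{e^{x\cdot\gamma_{T,e}}-1},
$$
where $\widetilde w_{T,e}$ is the least integer $\ge\theta_{T,e}$ congruent to $w_T(a)_e$. It equals either $w_T(a)_e$ for all large $r$, or $w_T(a)_e+r$ for all large $r$.

Multiply the right-hand side by $\Pi:=\prod_T\prod_{e\notin T}(x\cdot\gamma_{T,e})$. The result is a power series in $x$ with coefficients polynomial in $r$, and it equals $\Pi Z_\Gamma(a)$ at $r=0$. Its homogeneous components are divisible by $\Pi$ for all large $r$. They are therefore divisible for all $r$, with quotients polynomial in $r$. This gives the first and the third claims. The second follows in the same way, because the coefficients of $\Pi Z_\Gamma(a)$ are polynomial in $a$.
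\end{proof}

Reversing an edge $e$ and changing the sign of $x_e$ adds $x_eZ_{\Gamma\setminus e}(a)$ to $Z_\Gamma(a)$. Since $f_e$ is even, $\langle\Gamma,a\rangle$ does not depend on the orientation.

\subsection{Two cutting formulas}

Let now $\Gamma$ be possibly disconnected, and fix two vertices $v_1,v_2$, which may coincide. Denote by $a[w]$ the vector obtained from $a$ by adding $w$ at $v_1$ and subtracting $w$ at $v_2$. A \emph{cut} is a decomposition $V(\Gamma)=V_1\sqcup V_2$ with $v_i\in V_i$ such that the induced subgraphs $\Gamma_1,\Gamma_2$ are connected. Let $E_{12}$ be the set of edges between them. Define
\begin{align*}
C_{12}(w)&:=\sum_{\text{cuts}}\ \sum_{k\in\mbZ_{>0}^{E_{12}}}\ \prod_{e\in E_{12}}\big(-f_e'(k_e)\big)\,\langle\Gamma_1,a[w]-k\rangle\,\langle\Gamma_2,a[w]+k\rangle,\\
C_{21}(w)&:=\sum_{\text{cuts}}\ \sum_{k\in\mbZ_{>0}^{E_{12}}}\ \prod_{e\in E_{12}}\big(-f_e'(k_e)\big)\,\langle\Gamma_1,a[w]+k\rangle\,\langle\Gamma_2,a[w]-k\rangle.
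\end{align*}
Here $a[w]\pm k$ means that we restrict $a[w]$ to $\Gamma_i$ and add $\pm k_e$ at the end of each $e\in E_{12}$.

\begin{proposition}\label{prop:cut}
Let $\Gamma^+$ be obtained from $\Gamma$ by adding an edge $e_0$ from $v_2$ to $v_1$ with an even polynomial $f_0$. If $\Gamma^+$ is connected, then
\begin{gather}
\dw\langle\Gamma,a[w]\rangle=C_{21}(0)-C_{12}(0),\label{eq:cut1}\\
\langle\Gamma^+,a\rangle=\B_w\big[f_0(w)\langle\Gamma,a[w]\rangle\big]+\sum_{w<0}f_0(w)C_{12}(w)+\sum_{w\ge0}f_0(w)C_{21}(w).\label{eq:cut2}
\end{gather}
\end{proposition}
\begin{proof}
Write $x_0:=x_{e_0}$, and for a cut put $m:=\sum_{v\in V_1}a_v$. If $\Gamma$ is disconnected, then there is one cut, $E_{12}$ is empty, and $C_{12}(w)=C_{21}(w)$ vanishes unless $w=-m$. Moreover, $Z_{\Gamma^+}(a)=e^{-mx_0}Z_{\Gamma_1}(a[-m])Z_{\Gamma_2}(a[-m])$. Both formulas follow.

Suppose that $\Gamma$ is connected. For a spanning tree $T$ of $\Gamma$, let $\ell_T$ be the sum of $\pm x_e$ along the path in $T$ from $v_1$ to $v_2$, with the plus sign for the edges oriented along the path. Then
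\begin{gather}\label{eq:shift}
Z_{\Gamma,T}(a[w])=e^{w\ell_T}Z_{\Gamma,T}(a).
\end{gather}
The spanning trees of $\Gamma^+$ that contain $e_0$ correspond to a cut together with spanning trees $T_1\subset\Gamma_1$ and $T_2\subset\Gamma_2$. For $e\in E_{12}$, put $T_e:=T_1\cup T_2\cup\{e\}$ and $\ell_e:=\ell_{T_e}$. Let $o_e:=1$ if $e$ goes from $V_1$ to $V_2$, and $o_e:=-1$ otherwise. Consider the rational function
$$
\Psi(\zeta):=\sum_{\text{cuts}}\sum_{T_1,T_2}Z_{\Gamma_1,T_1}(a[-m])\,Z_{\Gamma_2,T_2}(a[-m])\,\zeta^{-m}\prod_{e\in E_{12}}\frac{x_e}{(\zeta e^{\ell_e})^{o_e}-1}.
$$
For the tree $T=T_1\cup T_2\cup\{e_0\}$, we have $w_T(a)_{e_0}=-m$ and $x\cdot\gamma_{T,e}=o_e(x_0+\ell_e)$ for $e\in E_{12}$. Therefore,
\begin{gather}\label{eq:Zplus}
Z_{\Gamma^+}(a)=\Psi(e^{x_0})+\sum_{T\subset\Gamma}\frac{x_0}{e^{x_0+\ell_T}-1}Z_{\Gamma,T}(a).
\end{gather}

For generic $x$, the poles in $\mbC^*$ of a summand of $\Psi\,d\zeta/\zeta$ are simple and lie at $\zeta=e^{-\ell_e}$. By \eqref{eq:shift} and the equality $x\cdot\gamma_{T_e,e'}=o_{e'}(\ell_{e'}-\ell_e)$, the residue at such a pole is $o_ex_eZ_{\Gamma,T_e}(a)$. A spanning tree $T$ of $\Gamma$ occurs as $T_e$ once for each edge $e$ of its path from $v_1$ to $v_2$, and the sum of $o_ex_e$ over these edges is $\ell_T$. Let $\sum_w\Psi^0_w\zeta^w$ and $\sum_w\Psi^\infty_w\zeta^w$ be the Laurent expansions of $\Psi$ at $0$ and at $\infty$. The residue theorem for the forms $\Psi\,d\zeta/\zeta$ and $\Psi\,d\zeta/(\zeta-e^{x_0})$ gives
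\begin{gather*}
\sum_T\ell_TZ_{\Gamma,T}(a)=\Psi^\infty_0-\Psi^0_0,\\
\Psi(e^{x_0})=\sum_T\frac{\ell_T}{e^{x_0+\ell_T}-1}Z_{\Gamma,T}(a)+\sum_{w<0}e^{wx_0}\Psi^0_w+\sum_{w\ge0}e^{wx_0}\Psi^\infty_w.
\end{gather*}
Combining this with \eqref{eq:shift} and \eqref{eq:Zplus}, we obtain
\begin{gather}
\dw Z_\Gamma(a[w])=\Psi^\infty_0-\Psi^0_0,\label{eq:res1}\\
Z_{\Gamma^+}(a)=\B_w\big[e^{wx_0}Z_\Gamma(a[w])\big]+\sum_{w<0}e^{wx_0}\Psi^0_w+\sum_{w\ge0}e^{wx_0}\Psi^\infty_w.\label{eq:res2}
\end{gather}

It remains to identify the Laurent coefficients. The factor of $e\in E_{12}$ in $\Psi$ expands as $-o_ex_e\sum_k(\zeta e^{\ell_e})^k$ at $0$ and as $o_ex_e\sum_k(\zeta e^{\ell_e})^{-k}$ at $\infty$. Each sum starts from $k=0$ or $k=1$, depending on $o_e$. Multiplication by $e^{k\ell_e}$ sends $k$ units along the path from $v_1$ to $v_2$ in $T_e$. Thus,
\begin{align*}
\Psi^0_w&=\sum_{\text{cuts}}\ \sum_{\sum k_e=m+w}\ \prod_{e\in E_{12}}\big(-o_ex_ee^{o_ek_ex_e}\big)\,Z_{\Gamma_1}(a[w]-k)\,Z_{\Gamma_2}(a[w]+k),\\
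\Psi^\infty_w&=\sum_{\text{cuts}}\ \sum_{\sum k_e=-m-w}\ \prod_{e\in E_{12}}\big(o_ex_ee^{-o_ek_ex_e}\big)\,Z_{\Gamma_1}(a[w]+k)\,Z_{\Gamma_2}(a[w]-k).
\end{align*}
Apply the operators $f_e(\d/\d x_e)$ to \eqref{eq:res1} and \eqref{eq:res2} and put $x=0$. Since $f_e$ is even, the factor of $e\in E_{12}$ becomes $-f_e'(k_e)$ in both cases, and it vanishes for $k_e=0$. Lemma~\ref{lem:Zagier} now gives \eqref{eq:cut1} and \eqref{eq:cut2}.
\end{proof}

\subsection{Rooted diagrams}

A \emph{diagram} is a connected graph $\Gamma$ with unordered legs, in which every half-edge has a label $I$ and every leg has, in addition, an integer $a$. We attach to it the following data.
\begin{itemize}
\item A vertex with half-edges labeled $I_1,\ldots,I_n$ has the factor $\frac{\d^n\cF}{\d t^{I_1}\cdots\d t^{I_n}}\big|_{t=0}\in\mbC[[\eps]]$. Its source is the sum of the integers on its legs.
\item A leg has the factor $s^{I,a}$.
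\item An edge with labels $I,J$ has the polynomial $K^{IJ}$.
\end{itemize}
The \emph{value} of the diagram is the product of the vertex and leg factors with $\eps^{2h^1(\Gamma)}\langle\Gamma,a\rangle$, divided by the number of automorphisms of the diagram.\\

The series $F$ is the sum of the values of all diagrams. Indeed, by (P1), we may sum over all $j\ge0$ in \eqref{eq:F}. Recording the weight $w_e$ of the final half of each edge identifies the weightings mod $r$ with $W_r$. We have $-w(h)w(h')=w_e^2-rw_e$, and the term $rw_e$ does not affect the constant term in $r$, because the proof of Lemma~\ref{lem:Zagier} shows that \eqref{eq:average} is polynomial in $r$ for arbitrary $f_e$. Finally, the two gluing axioms split $\xi_\Gamma^*c_{g,n}$ into a product over the vertices.\\

For any $G\in\mbC[[t^*,\eps]]$ and $b\in\mbZ$, let $\lift{G}_b$ be the analogous sum over diagrams with a distinguished vertex, the \emph{root}. At the root, we use $G$ instead of $\cF$ and add $b$ to the source. As $K^{IJ}$ is divisible by $\mu^{2(d+d'+1)}$, each coefficient of $\lift{G}_b$ is a finite linear combination of coefficients of $G$. By Lemma~\ref{lem:Zagier}, $\lift G$ is a field. Clearly,
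\begin{gather}\label{eq:lifts}
\lift1=\one,\qquad\lift{\d\cF/\d t^J}=p_J.
\end{gather}

\begin{proposition}\label{prop:lift}
For every $G\in\mbC[[t^*,\eps]]$, we have
\begin{gather}
\eps^2\dw\frac{\d\lift G_{b-w}}{\d s^{J,a+w}}=-\big[p_{J,a},\lift G_b\big]_\star,\label{eq:linear}\\
\hat p_J\lift G=\Big\langle\!\!\Big\langle\eps^2\frac{\d G}{\d t^J}+G\frac{\d\cF}{\d t^J}\Big\rangle\!\!\Big\rangle,\qquad\hat q^I\lift G=\lift{t^IG}.\label{eq:intertwine}
\end{gather}
\end{proposition}
\begin{proof}
The formula for $K^{IJ}$ and \eqref{eq:s} give
$$
-\sum_{I,J}(K^{IJ})'(k)\,\frac{\d}{\d s^{I,-k}}\otimes\frac{\d}{\d s^{J,k}}=\mu^2k\sum_{\alpha,\beta}\eta^{\alpha\beta}\frac{\d}{\d t^{\alpha,-k}_0}\otimes\frac{\d}{\d t^{\beta,k}_0}.
$$
So the $\star$-product of two sums over diagrams is the sum over all ways of joining a diagram from the first sum to a diagram from the second by a set of edges. Each new edge carries a number $k>0$ and the factor $-\eps^2(K^{IJ})'(k)$. It changes the source at its end by $-k$ in the first diagram and by $k$ in the second. Up to the powers of $\eps$, these are the terms of $C_{12}$. The product in the opposite order gives the terms of $C_{21}$.

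The derivative $\d\lift G_b/\d s^{J,a}$ is the sum over rooted diagrams with a distinguished leg whose factor $s^{J,a}$ is omitted. Let $v_1$ be the vertex of this leg and $v_2$ the root, and apply \eqref{eq:cut1} to each diagram. The graphs $\Gamma_1$ sum up to $p_{J,a}$, the graphs $\Gamma_2$ sum up to $\lift G_b$, and $h^1(\Gamma)+1=h^1(\Gamma_1)+h^1(\Gamma_2)+|E_{12}|$. The terms without joining edges cancel in the commutator. This proves \eqref{eq:linear}.

For an even polynomial $f_0$, let $\Theta_J[f_0]$ be the sum over rooted diagrams $\Gamma^+$ with a distinguished oriented edge $e_0$ that starts at the root and carries the polynomial $f_0$. The final half of $e_0$ has the label $J$. The initial half has no label and is ignored in the factor of the root. As before, $b$ is added to the source of the root. In the same way, \eqref{eq:cut2} gives
\begin{align}
\Theta_J[f_0]={}&\sum_{w<0}f_0(w)\,p_{J,w}\star\lift G_{b-w}+\sum_{w\ge0}f_0(w)\,\lift G_{b-w}\star p_{J,w}\label{eq:Theta}\\
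&+\eps^2\B_w\left[f_0(w)\frac{\d\lift G_{b-w}}{\d s^{J,w}}\right].\notag
\end{align}

Take $f_0=1$. By \eqref{eq:average}, $\langle\Gamma^+,a\rangle$ does not change if we delete $e_0$ when it is a loop, or contract $e_0$ when it is not. The diagrams of the first kind sum up to $\eps^2\lift{\d G/\d t^J}_b$. By the Leibniz rule, those of the second kind sum up to $\lift{G\,\d\cF/\d t^J}_b$. This is the first formula in \eqref{eq:intertwine}.

In a diagram for $\lift{t^IG}_b$, the Leibniz rule singles out one half-edge at the root, which has the label $I$ and does not differentiate $G$. It is either a leg or half of an edge. Hence
$$
\lift{t^IG}_b=\sum_{w\in\mbZ}s^{I,-w}\lift G_{b-w}+\sum_J\Theta_J[K^{IJ}].
$$
By \eqref{eq:star}, the product $s^{I,-w}\lift G_{b-w}$ equals $s^{I,-w}\star\lift G_{b-w}$ for $w<0$ and $\lift G_{b-w}\star s^{I,-w}$ for $w\ge0$. Together with \eqref{eq:Theta}, this gives the second formula.
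\end{proof}

\subsection{Proofs of Theorems~\ref{thm:Lax} and~\ref{thm:Vir}}

\begin{proof}[Proof of Theorem~\ref{thm:Lax}]
By \eqref{eq:lifts}, equation \eqref{eq:Lax-s} is the special case of \eqref{eq:linear} in which $G$ is a first derivative of $\cF$. This proves part (1).

For part (2), let $F$ be any solution of Pixton type. Denote by $F^{k,m}$ the sum of its terms with $g-j=k$, $\sum d_i=m$, and $n\ge2$. It is zero for $k<0$. Take $J=(1,1)$ and $b=0$ in \eqref{eq:Lax} and use \eqref{eq:dilaton}. The terms of $F$ with $n\le1$ drop out, since they involve only variables of weight zero and have no second derivatives. The product $\star$ respects the gradings by $g-j$ and by $\sum d_i$. We obtain
\begin{align}
a\,\d_{I+1,a}(\cE-2)F^{k,m+1}={}&\frac1{\eps^2\mu^2}\sum_{\substack{k_1+k_2=k\\m_1+m_2=m}}\big[\d_{I,a}F^{k_1,m_1},(\cE-2)F^{k_2,m_2}\big]_\star\label{eq:recursion}\\
&+\frac1{\mu^2}\dw\d_{I,a+w}\d_{(1,1),-w}F^{k-1,m+1}.\notag
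\end{align}
The right-hand side involves only series $F^{k',m'}$ with $k'+m'\le k+m$. Each coefficient of $F^{k,m+1}$ has some $d_i\ge1$, and the left-hand side contains this coefficient multiplied by $a_i(2g-2+n)$. For $n\ge2$, the function $a_i$ is not identically zero on the hyperplane $\sum a_l=0$, so the coefficient is determined by polynomiality. By induction on $k+m$, the initial data $F^{k,0}$ determine all the terms with $n\ge2$. The dilaton equation then gives the terms with $n=1$ and $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Vir}]
We have $\cZ^{-1}\eps^2\frac{\d}{\d t^J}(G\cZ)=\eps^2\frac{\d G}{\d t^J}+G\frac{\d\cF}{\d t^J}$. If $\cL$ is a monomial \eqref{eq:monomial}, then \eqref{eq:intertwine} shows, by induction on its length, that each step in the computation of $\widehat\cL\one$ produces a field and that
\begin{gather}\label{eq:transfer}
\widehat\cL\one=\lift{\cZ^{-1}\cL\cZ}.
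\end{gather}
The coefficients of $\cF$ vanish when $\sum d_i>3g-3+n$. So, for a general $\cL$, only finitely many monomials of $\cL$ contribute to each coefficient of $\cZ^{-1}\cL\cZ$, and \eqref{eq:transfer} remains true. Finally, the map $G\mapsto\lift G$ is injective: we recover $G$ from $\lift G_0$ by putting $\mu=0$ and $s^{I,a}=0$ for $a\ne0$.
\end{proof}

\section{A reduction to the noncommutative KdV hierarchy}

Our aim here is to show that Theorem~\ref{thm:Lax} is a generalization of the result of \cite{BR22,BR23}, and that the passage to the Moyal algebra is special to the trivial CohFT. We take $N=1$ and $\eta_{11}=1$, and we write $t^a_d:=t^{1,a}_d$, $t_d:=t^0_d$, and $x:=t_0$.\\

Put $\varsigma(z):=e^{z/2}-e^{-z/2}$, $S(z):=\varsigma(z)/z$, and
$$
h:=\eps\mu,\qquad\d_a:=\frac{\d}{\d t^a_0},\qquad S_a:=S(ah\d_x),\qquad D_a:=S_a^{-1}\d_a.
$$
The \emph{symbol} of a series $f$ is $\sigma(f):=\sum_kf_ke^{iky}$, where $f_k:=S_1D_{-k}f$. If $F^{\mathrm P}$ denotes the Pixton potential of the trivial CohFT, then $u^{\mathrm P}:=\sigma(\d_xF^{\mathrm P})$ is exactly the series considered in \cite{BR22}. Let $\fw$ be the space of series annihilated by all the operators $\Xi_{a,b}:=D_aD_b-D_0D_{a+b}$. Equivalently,
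\begin{gather}\label{eq:w}
f\in\fw\quad\Longleftrightarrow\quad\d_a\sigma(f)=e^{iay}S_a\d_x\sigma(f)\ \text{ for all }a\in\mbZ.
\end{gather}
The following lemma is a version of the bosonic realization of the algebra $W_{1+\infty}$; compare the commutation relations used in \cite{OP06,BSSZ15}.

\begin{lemma}\label{lem:w}
If $f,g\in\fw$ are homogeneous with respect to the weight, then $[f,g]_\star\in\fw$ and $\sigma([f,g]_\star)=h\,[\sigma(f),\sigma(g)]_*$.
\end{lemma}
\begin{proof}
In a product of a derivative of $f$ and a derivative of $g$, let $z_1$ and $z_2$ denote the operator $h\d_x$ acting on the first and on the second factor, and let $z:=z_1+z_2$. The Moyal product is then given by
\begin{gather}\label{eq:Moyal}
(f_ke^{iky})*(g_le^{ily})=e^{(kz_2-lz_1)/2}f_kg_l\,e^{i(k+l)y}.
\end{gather}
On $\fw$, we have $\d_{k_1}\cdots\d_{k_m}=S_{k_1}\cdots S_{k_m}\d_x^{m-1}D_{k_1+\cdots+k_m}$ for $m\ge1$. Substitute this into \eqref{eq:star} and use the identity
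$$
\exp\left(\sum_{k>0}\frac{\varsigma(kz_1)\varsigma(kz_2)}{k}\zeta^k\right)=\frac{(1-\zeta e^{\frac{z_1-z_2}2})(1-\zeta e^{\frac{z_2-z_1}2})}{(1-\zeta e^{\frac z2})(1-\zeta e^{-\frac z2})}=1+\varsigma(z_1)\varsigma(z_2)\sum_{k>0}\frac{\varsigma(kz)}{\varsigma(z)}\zeta^k.
$$
We get
$$
f\star g=fg+h^2\sum_{k>0}\frac{\varsigma(kz)}{\varsigma(z)}f_kg_{-k},\qquad[f,g]_\star=h^2\sum_{k\in\mbZ}\frac{\varsigma(kz)}{\varsigma(z)}f_kg_{-k}.
$$
Now differentiate, using $\d_af_k=S_a\d_xf_{k-a}$ and the same relation for $g$:
$$
\d_a[f,g]_\star=h\sum_{k+l=-a}\frac{\varsigma(kz)z_2S(az_2)-\varsigma(lz)z_1S(az_1)}{\varsigma(z)}f_kg_l=h\frac{S(az)}{S(z)}\sum_{k+l=-a}\varsigma(kz_2-lz_1)f_kg_l.
$$
The last equality is immediate for $a=0$. For $a\ne0$, it is the elementary identity
$$
\varsigma(kz)\varsigma(az_2)-\varsigma(lz)\varsigma(az_1)=\varsigma(az)\varsigma(kz_2-lz_1),\qquad k+l+a=0.
$$
Comparing with \eqref{eq:Moyal}, we obtain the formula for the symbol. The operator $e^{iay}S_a\d_x$ is a derivation of the Moyal product, as it equals $(ah)^{-1}[e^{iay},\cdot\,]_*$ for $a\ne0$ and $\d_x$ for $a=0$. So is $\d_a$. Hence $[f,g]_\star$ satisfies \eqref{eq:w}.
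\end{proof}

\begin{proposition}\label{prop:w}
The Pixton potential $F$ of a rank one CohFT with $\eta_{11}=1$ belongs to $\fw$ if and only if $F=F^{\mathrm P}$.
\end{proposition}
\begin{proof}
Let $F=F^{\mathrm P}$. The terms with $n\le1$ lie in $\fw$, so it is enough to show that $F^{k,m}\in\fw$. We use induction on $k+m$. For dimension reasons, all the terms of $F^{k,m}$ have $2g-2+n=m+1-k$. Thus $\cE-2$ acts on each nonzero $F^{k,m}$ by a nonzero scalar. It also follows that the only nonzero series $F^{k,0}$ is $F^{0,0}=\frac16\sum_{a+b+c=0}t^a_0t^b_0t^c_0$, which lies in $\fw$.

Apply $\Xi_{b,c}$ to \eqref{eq:recursion}. It annihilates the right-hand side by the induction hypothesis and Lemma~\ref{lem:w}. Hence $a\,\d_{I+1,a}\Xi_{b,c}F^{k,m+1}=0$ for all $I$ and $a$. Each Taylor coefficient of $\Xi_{b,c}F^{k,m+1}$ is a polynomial on the hyperplane $b+c+\sum a_l=0$ and has some $d_i\ge1$. It vanishes whenever $a_i\ne0$, so it is zero.

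Conversely, let $F\in\fw$, and let $F_0$ be its restriction to $t^*_{\ge1}=0$. By \eqref{eq:string}, we have $D_aD_bF_0=D_{a+b}\d_xF_0=t_0^{-a-b}$, and therefore $\d_a\d_bF_0=t^{-a-b}_0$. So $F$ and $F^{\mathrm P}$ have the same initial data, and they coincide by Theorem~\ref{thm:Lax}.
\end{proof}

\begin{theorem}\label{thm:KdV}
For the trivial CohFT, the equations \eqref{eq:Lax}, together with the string and the dilaton equations, imply that $u=u^{\mathrm P}$ satisfies the whole ncKdV hierarchy.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:w} and \eqref{eq:w}, we have $\sigma(\d_aF)=e^{iay}S_au$ and $\sigma(\d_{a+w}\d_{-w}F)=e^{iay}S_{a+w}S_wu_x$. Take the symbol of \eqref{eq:Lax} with $I=J=(1,0)$ and $b=0$. Lemma~\ref{lem:w} and \eqref{eq:Moyal} give
$$
\mu^2a\,e^{-iay}\frac{\d u}{\d t^a_1}=hS'(ah\d_x)u_{xx}+\frac h{\eps^2}\Big((S_au)*(e^{ah\d_x/2}u)-(e^{-ah\d_x/2}u)*(S_au)\Big).
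$$
All the coefficients on both sides are polynomials in $a$. Since $S'(z)=z/12+O(z^3)$, the terms linear in $a$ form the first equation \eqref{eq:ncKdV}, multiplied by $\mu^2$.

The $n$-th equation of the hierarchy is $\d u/\d t_n=\d_xP_n$, where $P_n=\frac{\eps^{2n+2}}{(2n+1)!!}\res L^{n+1/2}$ and $L=\d_x^2+2\eps^{-2}u$. The flows commute, and $P_n$ is a $*$-polynomial in the expressions $(\eps\d_x)^ku$ that equals $u^{n+1}/(n+1)!$ at $\eps=0$ \cite[Section~2.2]{BR22}. The formula for $P_n$ shows that its derivative under a constant shift of $u$ is $P_{n-1}$. Put $X_n:=\d u/\d t_n-\d_xP_n$. We know that $X_1=0$. Assume that $X_{n-1}=0$, and write $X:=X_n$.

The operators $\mathcal S:=\d_x-\sum t^a_{d+1}\d/\d t^a_d$ and $\mathcal O:=\d/\d t_1-\cE$ commute with $\eps\d_x$, so they are derivations of the Moyal product. By \eqref{eq:string} and \eqref{eq:dilaton}, we have $\mathcal Su=1$ and $\mathcal Ou=0$. It follows that $\mathcal SX=X_{n-1}=0$ and $\mathcal OX=X$. Since the flows commute, $X$ also solves the linearization of the first equation. Therefore,
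$$
(\cE+1)X=\frac12\d_x(u*X+X*u)+\frac{\eps^2}{12}X_{xxx}.
$$
Suppose that $X\ne0$, and let $X'$ be its part of lowest degree in $t^*_*,\eps$, say of degree $r$. Since $\mathcal SX=0$, the $x$-derivatives of $X$ have no terms of degree less than $r$. Moreover, $u$ equals $\sum t^a_0e^{iay}$ up to terms of degree at least $2$. The last equation then gives $(r+1)X'=X'$, so $r=0$. But the same expansion of $u$ shows that $X$ has no terms of degree $0$. Hence $X=0$.
\end{proof}

The conclusion of Theorem~\ref{thm:KdV} is the main result of \cite{BR23}. The above derivation uses only (P1)--(P3), so at $\mu=0$ it also proves Witten's conjecture. For other approaches to psi integrals through double ramification cycles and relations, see \cite{AHS21,JW26}.

\section{Two explicit checks}

We finish by testing the constraints \eqref{eq:Vir} and the equations \eqref{eq:Lax} against known integrals.\\

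Consider the component $b$ of \eqref{eq:Vir} with $m=1$. Differentiate it by $s^{a_1}_0$ and $s^{a_2}_0$, where $a_1+a_2+b=0$, put $s=0$, and take the coefficient of $\eps^2\mu^2$. Only the terms $3\hat q^0p_1$ and $\frac12\hat p_0p_0$ contribute to the right-hand side. The field $\hat q^0p_1$ gives $-\frac16-\frac{b^2}{48}$. In the field $\hat p_0p_0$, the ordinary products, the corrections coming from $\star$, and the Bernoulli term give, respectively,
$$
-\frac1{12},\qquad\binom{a_1}2+\binom{a_2}2,\qquad-\frac12\B_w\big[w^2+(b-w)^2+a_1^2+a_2^2\big].
$$
Their sum is $-\frac14-\frac{b^2}2$. Dividing the total by $15$, we find that the corresponding coefficient of $p_{2,b}$ is $-\frac1{24}-\frac{b^2}{48}$. Returning to the variables $t^a_d$ adds $\frac{b^2}{48}+\frac{a_1^2+a_2^2}{24}$. Thus,
$$
\int_{\oM_{1,3}}\DR_1(b,a_1,a_2)\psi_1^2=\frac{a_1^2+a_2^2-1}{24},
$$
in agreement with \cite[Theorem~1]{BSSZ15}.\\

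Consider now the Hodge CohFT from Remark~\ref{rem:Hodge}. In \eqref{eq:Lax} with $I=J=(1,0)$, take the coefficient of $z\eps^2\mu^4t^c_0$, where $a+b+c=0$. The commutator is computed from \eqref{eq:Hodge}, and we get
$$
\int_{\oM_{1,3}}\lambda_1\DR_1(a,b,c)\,(a\psi_1-b\psi_2)=\frac{a^3-b^3}{24}.
$$
On the other hand, a direct computation with \eqref{eq:Pixton} gives $\int_{\oM_{1,3}}\lambda_1\DR_1(a,b,c)\psi_1=\frac{b^2+c^2}{24}$. The two results match, because $a(b^2+c^2)-b(a^2+c^2)=a^3-b^3$.

\end{document}
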